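\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rct}{\RR\text{-}\mathrm{ct}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Proj}{Proj}

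\title{On the gap of surface thresholds: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He and Shokurov showed, with the help of a computer, that the anticanonical and $\RR$-complementary thresholds of surface pairs with coefficients in the hyperstandard set $\Gamma(\mathcal N_1)$ have the gap $\frac1{127260}$ below $1$, and they found the extremal pairs of Picard number one. We give a short proof of these results in which every computation is done by hand. The main step shows, by lifting divisors from a boundary curve, that an extremal surface is toric.
\end{abstract}

\section{Introduction}

\subsection{Background}

Fix the dimension and a DCC set of coefficients. Then log canonical thresholds satisfy the ascending chain condition \cite{HMX}, and so do $\RR$-complementary thresholds on varieties of Fano type \cite[Theorem 21]{Sho20}. In each case there is a gap below $1$, and effective bounds for complements require its value. For surfaces with empty boundary, Liu and Shokurov found that the largest $\RR$-complementary threshold below $1$ is $\frac{12}{13}$ \cite{LS}.

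He and Shokurov \cite{HS} treated the coefficient set attached to the regular complement indices $\mathcal N_1=\{1,2,3,4,6\}$. Let $S$ be the additive monoid generated by $\frac13,\frac14,\frac15,\frac17$. Their set is
$$
\Gamma_1=\Gamma(\mathcal N_1)=\Bigl\{1-\frac{1-\sigma}{m}\Bigm| m\in\ZZ_{>0},\ \sigma\in S,\ \sigma\le1\Bigr\},
$$
and the gap is $1/N$, where
$$
N=127260=420\cdot303.
$$
Their proof uses the computer-assisted theorem of \cite{LS} and the classification of surfaces of minimal degree. It then generates more than $170$ numerical cases by computer, and settles most of them by studying dual graphs. We know of no other proof.

\subsection{Main results}

We reprove Theorem 1.4, Corollary 1.5 and Theorems 1.6 and 1.7 of \cite{HS} without any of these tools. For a DCC set $\Gamma\subset[0,1]$ containing $0$ and $1$, let $\alpha_u(\Gamma)$ be the least sum of elements of $\Gamma$ that exceeds $u$. Here and below, sums may have repeated terms. Put
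$$
\widetilde\Gamma=\Bigl\{1-\frac{1-x}{m}\Bigm| m\in\ZZ_{>0},\ x\le 1\text{ is a sum of elements of }\Gamma\Bigr\},
$$
$$
\gamma(\Gamma)=\min\Bigl\{\frac13,\ \frac{\alpha_0(\widetilde\Gamma)}2,\ \alpha_1(\widetilde\Gamma)-1\Bigr\}.
$$

We begin with the local statement.

\begin{theorem}\label{thm:lct}
Let $(X,B)$ be an lc surface pair, or a germ of one, with $B\in\Gamma$. For a nonzero effective $\QQ$-Cartier Weil divisor $F$, the number $\lct(X,B;F)$ is either $1$ or at most $1-\gamma(\Gamma)$.
\end{theorem}

\begin{corollary}\label{cor:lct}
If $\Gamma=\Gamma_1$, this threshold is either $1$ or at most $1-\frac1{252}$.
\end{corollary}

The two global statements follow. The first carries the main difficulty. It is stated in \cite{HS} for klt pairs, and we allow lc pairs.

\begin{theorem}\label{thm:act}
Let $X$ be a projective klt surface with $\rho(X)=1$. Let $(X,bF+\Delta)$ be an lc $0$-pair, where $0\le b<1$, $F$ is a nonzero effective Weil divisor and $\Delta\in\Gamma_1$. Then $b\le1-\frac1{127260}$. Equality holds exactly for the pairs of Examples \ref{ex:plane} and \ref{ex:weighted}.
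\end{theorem}

\begin{theorem}\label{thm:rct}
Let $(X,B)$ be a projective surface pair with $B\in\Gamma_1$ which admits an $\RR$-complement. For a nonzero effective Weil divisor $F$, the number $\Rct(X,B;F)$ is either $1$ or at most $1-\frac1{127260}$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{thm:act}. Suppose that $1-b\le1/N$. We write $\Delta=\Theta+\frac13G_3+\frac14G_4+\frac15G_5+\frac17G_7$, where $\Theta$ has standard coefficients and the $G_n$ are divisors on the orbifold $(X,\Theta)$. A crude estimate shows that $F$ is a smooth rational curve with at most two orbifold points. Orbifold divisors of degree less than $F^2$ are determined by their restriction to $F$. This forces $X$ to be toric. It also forces $F^2\le G_n\cdot F$ for some $n$, since otherwise $(X,\Delta)$ would be a cone with a non-lc vertex. What remains is one numerical inequality on $\PP^1$, which congruences modulo $3$, $4$ and $5$ decide.

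Several ingredients are not new. Adjunction to a curve of large coefficient goes back to \cite{Sho93,Kol94}. The proof of Theorem \ref{thm:lct}, the identity \eqref{eq:delta}, the way of bounding the orders of the orbifold points, and the examples are essentially those of \cite{HS}. Lemma \ref{lem:degree} is a standard computation on Hirzebruch surfaces, of a kind also used there. Lifting sections from the boundary is a basic method in the theory of complements \cite{Sho93,Sho00}, and Lemma \ref{lem:toric} is close to Shokurov's toric criterion \cite[Theorem 6.4]{Sho00}. The comparison with a cone is suggested by Pinkham's deformations of negative weight \cite{Pin}. The deduction of Theorem \ref{thm:rct} uses an anticanonical MMP, as in \cite[Proposition 2.50]{Bir} and \cite[Lemma 14]{Sho20}. The simplification lies in Section \ref{sec:numbers} and in the use of Proposition \ref{prop:lift} in Section \ref{sec:act}.

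\section{Preliminaries}

This section fixes the terminology and prepares two geometric tools.

\begin{convention}
The ground field $\Bbbk$ is algebraically closed of characteristic zero, and surfaces are normal. We follow \cite{KM}, except that $a(E;X,B)$ denotes the log discrepancy. We write $B\in\Gamma$ if all coefficients of $B$ lie in $\Gamma$. Recall that klt surfaces are $\QQ$-factorial, and that klt Fano surfaces are rational.
\end{convention}

\subsection{Complements and adjunction}

\begin{definition}
A \emph{$0$-pair} is a projective lc pair $(X,B)$ with $K_X+B\equiv0$. An \emph{$\RR$-complement} of $(X,B)$ is a boundary $B^+\ge B$ such that $(X,B^+)$ is lc and $K_X+B^+\sim_\RR0$. The threshold $\Rct(X,B;F)$ is the supremum of those $t$ for which $(X,B+tF)$ has an $\RR$-complement.
\end{definition}

We use three standard facts on surface pairs with real coefficients. An lc pair has a $\QQ$-factorial dlt modification \cite[Proposition 3.3.1]{HMX}. The MMP for a projective dlt pair preserves the dlt property and ends with a minimal model or a Mori fibre space. On a minimal model the log canonical divisor is semi-ample. For the last two facts see \cite{KM,Fuj}. We also need the formula for the different.

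\begin{proposition}[{\cite[\S3]{Sho93}, \cite[Chapters 3 and 16]{FA}}]\label{prop:adj}
Let $(X,D+\Delta)$ be an lc surface pair, where $D$ is a prime divisor and $\Delta=\sum b_CC\ge 0$. Let $\nu:\widetilde D\to D$ be the normalization. Then $\nu^*(K_X+D+\Delta)=K_{\widetilde D}+\Diff(\Delta)$, where $\Diff(\Delta)$ is a boundary. At each $P\in\widetilde D$ one of the following holds.
\begin{enumerate}
\item The coefficient of $\Diff(\Delta)$ is $1$, and $\nu(P)\notin\Supp\Delta$.
\item \'Etale locally at $\nu(P)$, the pair $(X,D)$ is a quotient of $(\mathbb A^2,\{y=0\})$ of type $\frac1\mu(1,q)$ with $\gcd(\mu,q)=1$. The numbers $r_C=\mu\,(C\cdot D)_P$ are nonnegative integers, and the coefficient of $\Diff(\Delta)$ is
$$
1-\frac{1-\sum r_Cb_C}{\mu}.
$$
\end{enumerate}
\end{proposition}

\subsection{Curves with a large coefficient}

The first tool is a rough bound for the anticanonical degree of such a curve.

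\begin{lemma}\label{lem:degree}
Let $X$ be a klt Fano surface, $(X,B)$ a $0$-pair, and $D$ a component of $B$ with coefficient $b>\frac56$. Then either $-K_X\cdot D\le10$, or $-K_X\cdot D\le2+2\,C\cdot D$ for some component $C\ne D$ of $B$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to X$ be the minimal resolution and $D'$ the strict transform of $D$. Write $K_Y+B_Y=\pi^*(K_X+B)$. Since $\pi^*K_X-K_Y$ is effective and exceptional, $B_Y$ is a boundary and
$$
-K_X\cdot D\le-K_Y\cdot D'\le D'^2+2.
$$
If $Y=\PP^2$, then $\deg D\le3$ and $-K_X\cdot D\le9$. Otherwise $Y$ has a ruling over $\PP^1$. Its fibre $f$ satisfies $B_Y\cdot f=2$, so $D'\cdot f\le2$. If $D'\cdot f=0$, then $D'^2\le0$. In the other two cases we contract $(-1)$-curves in the fibres until we reach some $\FF_n$. Let $\Sigma\subset\FF_n$ be a section with $\Sigma^2=-n$, and denote images on $\FF_n$ by bars.

Suppose that $D'\cdot f=2$. Then $\bar D\sim2\Sigma+lf$ with $l\ge2n$. Intersecting $K_{\FF_n}+\bar B_Y\equiv0$ with the nef class $\Sigma+nf$ gives $bl\le n+2$. Hence $n\le2$ and $l\le n+2$. Thus $D'^2\le\bar D^2=4(l-n)\le8$.

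Suppose that $D'\cdot f=1$. Since $K_Y\cdot f=-2$, the $(-1)$-curves of a reducible fibre have total multiplicity at least $2$, so one of them misses $D'$. We may therefore choose $Y\to\FF_n$ to be an isomorphism near $D'$. Write $\bar D\sim\Sigma+lf$ with $l\ge 0$. The boundary $\bar B_Y-b\bar D$ has degree $2-b\ge1$ on $f$. For $b<1$ it therefore has a horizontal component $\bar C\ne\Sigma$. The corresponding curve $C'\subset Y$ satisfies
$$
D'^2=2l-n\le2l\le2\,\bar C\cdot\bar D=2\,C'\cdot D'.
$$
If $C=\pi(C')$ is a curve, then $C'\cdot D'\le C\cdot D$, and we are done. If $C'$ is exceptional, then
$$
0=(K_Y+B_Y)\cdot C'\ge(K_Y+C')\cdot C'+b\,C'\cdot D'\ge-2+b\,C'\cdot D'.
$$
Hence $C'\cdot D'\le2$ and $D'^2\le4$.
\end{proof}

\begin{convention}
As in Theorem \ref{thm:act}, the letter $b$ always denotes a number less than $1$. In particular, the hypothesis of Lemma \ref{lem:degree} is $\frac56<b<1$.
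\end{convention}

\subsection{Lifting orbifold divisors}

The second tool compares divisors on a surface of Picard number one with divisors on a boundary curve.

\begin{setup}\label{setup:orb}
Let $X$ be a klt Fano surface with $\rho(X)=1$, and let $D\subset X$ be a smooth rational curve. Every curve on $X$ meets $D$. Let $\Theta=\sum(1-\frac1{e_C})C$, where $C$ runs over all prime divisors, the $e_C$ are positive integers, almost all equal to $1$, and $e_D=1$. Assume that $(X,D+\Theta)$ is lc and that all coefficients of $\Diff(\Theta)$ are less than $1$.

Every $P\in D$ is then as in Proposition \ref{prop:adj}(2), with $\sum r_C(1-\frac1{e_C})<1$. So at most one curve $C$ with $e_C>1$ passes through $P$, and it has $r_C=1$. Put $m_P=\mu e_C$ if there is such a curve, and $m_P=\mu$ if there is none. Then
\begin{equation}\label{eq:orb}
\Diff(\Theta)=\sum_P\Bigl(1-\frac1{m_P}\Bigr)P,\qquad
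\Bigl(\frac{C}{e_C}\cdot D\Bigr)_P=\frac1{m_P}\quad\text{if }e_C>1\text{ and }P\in C.
\end{equation}

An \emph{orbifold divisor} on $X$ is an integral combination of the $C/e_C$. An orbifold divisor on $D$ is an integral combination of the $P/m_P$. \emph{Classes} are taken modulo divisors of rational functions. An orbifold divisor $L$ on $X$ with $D\not\subset\Supp L$ restricts to the orbifold divisor $L|_D=\sum(L\cdot D)_PP$. This induces a homomorphism of class groups, whose image we call $H$. Taking the residue of a $2$-form with a simple pole along $D$, we see that the class of $K_X+D+\Theta$ restricts to the class of $K_D+\Diff(\Theta)$.
\end{setup}

\begin{proposition}\label{prop:lift}
In Set-up \ref{setup:orb}, the following hold.
\begin{enumerate}
\item Every effective orbifold divisor $Z$ on $D$ with class in $H$ has a \emph{lift}, that is, an effective orbifold divisor $L$ on $X$ with $D\not\subset\Supp L$ and $L|_D=Z$.
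\item Restriction is injective on classes.
\item If $\deg Z<D^2$, then the lift of $Z$ is unique.
\end{enumerate}
\end{proposition}

\begin{proof}
First, $H^1(X,\OO_X(W))=0$ for every Weil divisor $W$. If $-W$ is ample, this is the vanishing theorem \cite[Theorem 2.70]{KM}. Otherwise $W-K_X$ is ample, and Serre duality reduces us to the first case.

Let $L$ be an orbifold divisor with $D\not\subset\Supp L$, and put $W=\lfloor L\rfloor$. The sequence
$$
0\to\OO_X(W-D)\to\OO_X(W)\to\OO_D(\lfloor W|_D\rfloor)\to0
$$
is exact: locally it is the invariant part of the restriction sequence of a line bundle on the cover $\mathbb A^2$. At each point $P$ we have $(W\cdot D)_P\in\frac1\mu\ZZ$ and $0\le((L-W)\cdot D)_P<\frac1\mu$. Hence $\lfloor W|_D\rfloor=\lfloor L|_D\rfloor$. Writing $H^0(L)=\{f\mid\ddiv f+L\ge0\}\cup\{0\}$, we obtain an exact sequence
\begin{equation}\label{eq:exact}
0\to H^0(L-D)\to H^0(L)\to H^0(L|_D)\to0.
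\end{equation}

For (1), write $Z=L|_D+\ddiv f_0$ and extend $f_0$ to $f\in H^0(L)$. Then $L+\ddiv f$ is a lift. If $Z=0$, this lift is disjoint from $D$, hence zero. This proves (2). By (2), two lifts of $Z$ have the form $L$ and $L+\ddiv f$, and $f|_D$ is a constant $c$. Then $f-c\in H^0(L-D)$, which vanishes if $L\cdot D<D^2$. This proves (3).
\end{proof}

\section{Gap numbers for the coefficient set}\label{sec:numbers}

This section contains the arithmetic of $\Gamma_1$. From now on the index $n$ runs over $\{3,4,5,7\}$, so that $420/n$ takes the values $140,105,84,60$. We first list the elements of $S$ that lie just above $1$.

\begin{lemma}\label{lem:list}
Let $\tau=\sum k_n/n>1$ with $k_n\in\ZZ_{\ge0}$. Put $k=\max k_n$ and $v=420(\tau-1)\in\ZZ_{>0}$.
\begin{enumerate}
\item If $k\le14$ and $5v<7k^2$, then $(k,v)$ is one of
$$
(2,4),\ (3,5),\ (3,12),\ (4,9),\ (4,21),\ (5,20),\ (6,24),\ (6,45),\ (8,60).
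$$
The pair $(3,5)$ occurs only for $(k_3,k_4,k_5,k_7)=(1,1,0,3)$.
\item In all cases $\tau-1\ge k/252$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k\ge2$, since $\frac13+\frac14+\frac15+\frac17<1$. We also have $v\ge60(k-7)$, which rules out $9\le k\le14$ in (1). For $k=2,3,\dots,8$, the condition $5v<7k^2$ reads
$$
v\le5,\ 12,\ 22,\ 34,\ 50,\ 68,\ 89,
$$
respectively. Choose $n$ with $k_n=k$. Then $v=s-\frac{420}n(n-k)$, where $s$ is a sum of the three numbers $420/n'$ with $n'\ne n$. The bounds on $v$ give $s\le425-840/n$. The table shows all such sums $s$. Those for which some $k$ gives a positive $v$ within the bounds are in bold.
$$
\begin{array}{|c|l|l|}
\hline
n&s&(k,v)\\\hline
3&0,60,84,105,120,\mathbf{144}&(2,4)\\\hline
4&0,60,84,120,140,144,168,180,200,204&\text{none}\\\hline
5&0,60,\mathbf{105},120,140,165,\mathbf{180},200,210,225,240,245&(4,21),(3,12)\\\hline
7&\mathbf{0},\mathbf{84},\mathbf{105},\mathbf{140},168,&(8,60),(6,24),(6,45),(5,20),\\
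&\mathbf{189},210,224,\mathbf{245},\mathbf{252},273,280,294&(4,9),(3,5),(3,12)\\\hline
\end{array}
$$
The only expression of $245$ in the last row is $140+105$. This proves (1).

Assertion (2) says that $3v\ge5k$. This holds for the nine pairs, and it holds when $5v\ge7k^2$. For $k\ge15$ it follows from $v\ge60(k-7)$.
\end{proof}

\begin{corollary}\label{cor:alpha}
We have $\widetilde\Gamma_1=\Gamma_1$, $\alpha_0(\Gamma_1)=\frac17$ and $\alpha_1(\Gamma_1)=1+\frac1{252}$. Hence $\gamma(\Gamma_1)=\frac1{252}$.
\end{corollary}

\begin{proof}
Since $\frac12\in S$, the elements of $\Gamma_1\setminus S$ are at least $\frac47$. This gives $\alpha_0$. It also shows that a sum $x<\frac87$ of elements of $\Gamma_1$ has at most one term outside $S$. So
$$
x=a+1-\frac{1-\sigma}m=1+\frac{\tau-1}m,\qquad a,\sigma\in S,\quad \sigma\le1,\quad\tau=ma+\sigma.
$$
If $x\le1$, then $x\in\Gamma_1$, and it follows that $\widetilde\Gamma_1=\Gamma_1$. If $x>1$, then $a>0$, so $\tau$ has an expression with $k\ge m$. Lemma \ref{lem:list}(2) gives $x\ge1+\frac1{252}$. Equality holds for $a=\frac17$, $\sigma=\frac13+\frac14$, $m=3$.
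\end{proof}

The next inequality is the source of the number $N$.

\begin{proposition}\label{prop:num}
Let $m_1\le m_2$ be positive integers and let $w_n,i_n,j_n\in\ZZ_{\ge0}$. Put
$$
\sigma_1=\sum\frac{i_n}n,\qquad\sigma_2=\sum\frac{j_n}n,\qquad g_n=w_n+\frac{i_n}{m_1}+\frac{j_n}{m_2},\qquad\delta=\sum\frac{g_n}n-\frac1{m_1}-\frac1{m_2}.
$$
Assume that $\sigma_1,\sigma_2<1$ and $0<\delta<\frac1{4000}$. Then:
\begin{enumerate}
\item $m_1+m_2<303$.
\item $g_n\le N\delta$ for every $n$.
\item If $g_n=N\delta$, then $n=7$, the triple $(m_1,m_2,j_5)$ is $(3,101,3)$, $(3,202,1)$ or $(2,101,2)$, and
$$
(w_3,w_4,w_5,w_7)=(0,0,0,1),\quad(i_3,i_4,i_5,i_7)=(1,1,0,3-m_1),\quad j_3=j_4=j_7=0.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=\sum w_n/n$, so that $\delta=a-\frac{1-\sigma_1}{m_1}-\frac{1-\sigma_2}{m_2}$. Then $a>0$. Hence $\frac17\le\delta+\frac2{m_1}$, and $m_1\le14$. Put $k_n=m_1w_n+i_n$ and $\tau=\sum k_n/n$. Then
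\begin{equation}\label{eq:tau}
\frac{\tau-1}{m_1}=\delta+\frac{1-\sigma_2}{m_2}.
\end{equation}
So $1<\tau\le2+14\delta$. With $k$ and $v$ as in Lemma \ref{lem:list}, we get $m_1\le k\le7\tau<15$. By Lemma \ref{lem:list}(2) and \eqref{eq:tau}, $\frac1{m_2}>\frac1{252}-\frac1{4000}$. Thus $m_2<270$, which proves (1).

Consider the positive integers $r=420(1-\sigma_2)$ and $c=420m_1m_2\delta$. Equation \eqref{eq:tau} becomes
\begin{equation}\label{eq:cong}
vm_2=c+rm_1.
\end{equation}
Suppose that $g_n\ge N\delta$ for some $n$. By \eqref{eq:cong},
\begin{equation}\label{eq:ratio}
303\le\frac{g_n}{420\delta}=\frac{k_nm_2+j_nm_1}{c}\le\frac kv+\frac{m_1}c\Bigl(\frac{kr}v+j_n\Bigr).
\end{equation}
Since $k/v\le\frac35$ by Lemma \ref{lem:list}(2), we obtain
$$
Q:=\frac{m_1}c\Bigl(\frac{kr}v+j_n\Bigr)>302.
$$
We have $r+60j_n\le420$. So $j_n\le6$, and the bracket is at most $\max\{420k/v,\,7\}$. As $7m_1\le98$, it follows that $420km_1/(vc)>300$. Therefore
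$$
5vc<7km_1\le7k^2,
$$
and $(k,v)$ is one of the nine pairs of Lemma \ref{lem:list}. By \eqref{eq:cong}, $\gcd(v,m_1)$ divides $c$. This condition, together with $m_1\le k$ and $5vc<7km_1$, leaves the ten columns of the table below. For each of them we reduce \eqref{eq:cong} modulo a divisor of $v$, using
$$
r\equiv j_3\pmod3,\qquad r\equiv-j_4\pmod4,\qquad r\equiv j_5\pmod5.
$$
Since $\sigma_2<1$, this determines the displayed values of $j_3,j_4,j_5$. They bound $r$, and with $j_n\le6$ they bound $Q$.
$$
\begin{array}{|c|ccccccc|ccc|}
\hline
k&4&4&4&4&5&6&8&3&3&3\\
v&9&9&9&21&20&24&60&5&5&5\\
m_1&2&4&4&4&3&5&7&3&3&2\\
c&1&2&1&1&1&1&1&1&2&1\\\hline
j_3&1&1&2&2&&1&2&&&\\
j_4&&&&&&1&&&&\\
j_5&&&&&3&&&3&1&2\\\hline
r\le&280&280&140&140&168&175&140&168&336&252\\
Q\le&261&261&273&131&144&249&173&&&\\\hline
\end{array}
$$
Only the last three columns survive. In each of them $420-84j_5=504c/m_1$. If one of $j_3,j_4,j_7$ were positive, we would have $r\le504c/m_1-60$, and so $Q\le302.4-30m_1/c<302$. Hence $j_3=j_4=j_7=0$ and $r=504c/m_1$. Now \eqref{eq:cong} gives $m_2=101c$.

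Finally, $(k_3,k_4,k_5,k_7)=(1,1,0,3)$. Since $m_1\ge2$ and $a>0$, this determines the $w_n$ and $i_n$ as stated. The fraction $(k_nm_2+j_nm_1)/c$ in \eqref{eq:ratio} is $303$ for $n=7$, and at most $101$ for $n\ne7$. This proves (2) and (3).
\end{proof}

\section{Gap numbers for the three thresholds}

We now prove the theorems in the order in which they were stated.

\subsection{Log canonical thresholds}

We isolate the adjunction argument, because it is needed again in Section \ref{sec:rct}.

\begin{lemma}\label{lem:curve}
Let $(Y,E+B+tF)$ be an lc surface pair, where $E$ is a complete irreducible curve, $B\in\Gamma$, $0<t<1$, and $F$ is an effective Weil divisor meeting $E$. If $(K_Y+E+B+tF)\cdot E=0$, then $t\le1-\gamma(\Gamma)$.
\end{lemma}

\begin{proof}
Suppose that $t>1-\gamma(\Gamma)$, and apply Proposition \ref{prop:adj} to $E$. At a point of $F$ the different has coefficient $1-(1-st-x)/\mu$, where $s\in\ZZ_{>0}$ and $x$ is a sum of elements of $\Gamma$. From $st+x\le1$ we get $s=1$ and $x=0$. So this coefficient lies in $[t,1)$. All other coefficients lie in $\widetilde\Gamma$.

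The different is nonzero, so $E$ is rational and the different has degree $2$. As $t>\frac23$, the divisor $F$ meets $E$ in one or two points. The sum of the other coefficients lies in $(1,2-t]$ in the first case and in $(0,2-2t]$ in the second. Both are impossible, because $2-t<\alpha_1(\widetilde\Gamma)$ and $2-2t<\alpha_0(\widetilde\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lct} and Corollary \ref{cor:lct}]
The threshold $t$ is at most $1$. Suppose that $1-\gamma(\Gamma)<t<1$. Then $F$ is reduced and has no component in common with $B$. So its components have coefficient $t<1$ in $B+tF$. By the maximality of $t$, some point $x\in F$ is an lc center of $(X,B+tF)$. A dlt pair has no lc center on a boundary component of coefficient less than $1$. Hence a dlt modification is not an isomorphism over $x$, and the strict transform of $F$ meets an exceptional curve $E$. This contradicts Lemma \ref{lem:curve}. The argument applies equally to germs. The corollary follows from Corollary \ref{cor:alpha}.
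\end{proof}

\subsection{Anticanonical thresholds}\label{sec:act}

\begin{setup}
Let $(X,bF+\Delta)$ be as in Theorem \ref{thm:act}, and assume that $\epsilon=1-b\le1/N$. We must show that $\epsilon=1/N$ and identify the pair.

The divisor $-K_X\equiv bF+\Delta$ is ample. By Corollary \ref{cor:lct}, the pair $(X,F+\Delta)$ is lc. Fix a component $D$ of $F$ and put $d=F\cdot D$. Then
\begin{equation}\label{eq:delta}
\delta:=(K_X+F+\Delta)\cdot D=\epsilon d>0,\qquad d\ge N\delta,\qquad-K_X\cdot D\ge d-\delta.
\end{equation}
\end{setup}

\subsubsection{The curve $D$}

\begin{lemma}\label{lem:rational}
We have $\delta<\frac1{4000}$ and $F=D\cong\PP^1$. All coefficients of $\Diff(\Delta)$ are less than $1$.
\end{lemma}

\begin{proof}
For a component $C\ne D$ of $F+\Delta$, adjunction gives $\delta\ge-2+\frac17C\cdot D$. So Lemma \ref{lem:degree} gives $(N-1)\delta\le-K_X\cdot D\le30+14\delta$. Hence $\delta<\frac1{4000}$.

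Next, $\delta=2g(\widetilde D)-2+\deg\Diff(F-D+\Delta)$, and this different has coefficients in $\widetilde\Gamma_1=\Gamma_1$. If $g(\widetilde D)\ge1$, then $\delta\ge\frac17$. So $\widetilde D\cong\PP^1$. If one coefficient of the different were $1$, the others would add up to $1+\delta<\alpha_1(\Gamma_1)$, which is impossible. By Proposition \ref{prop:adj}, $D$ is smooth and meets no other curve of coefficient $1$ in $F+\Delta$. Since $\rho(X)=1$, we get $F=D$.
\end{proof}

Write each nonzero coefficient of $\Delta$ in the form $1-\frac1{e_C}+\frac1{e_C}\sum_n\frac{l_{C,n}}n$ with $l_{C,n}\in\ZZ_{\ge0}$. Put $e_C=1$ and $l_{C,n}=0$ for all other curves. Then
$$
\Delta=\Theta+\sum_n\frac{G_n}n,\qquad\Theta=\sum_C\Bigl(1-\frac1{e_C}\Bigr)C,\qquad G_n=\sum_Cl_{C,n}\frac C{e_C}.
$$
We are now in Set-up \ref{setup:orb}, with $D^2=d$, and the $G_n$ are effective orbifold divisors. Put $g_n=G_n\cdot D$. By \eqref{eq:orb},
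\begin{equation}\label{eq:kappa}
\delta=\kappa+\sum_n\frac{g_n}n,\qquad\text{where}\quad\kappa=-2+\sum_P\Bigl(1-\frac1{m_P}\Bigr).
\end{equation}

\begin{lemma}\label{lem:two}
At most two points of $D$ have $m_P>1$.
\end{lemma}

\begin{proof}
Suppose not. Then $-\frac12\le\kappa\le\delta$. By the classical Hurwitz bound, a positive $\kappa$ is at least $\frac1{42}$. So $\kappa\le0$, and the orders $m_P>1$ form one of the collections
$$
(2,2,m),\quad(2,3,m)\text{ with }m\le6,\quad(2,4,4),\quad(3,3,3),\quad(2,2,2,2).
$$
In the first case $\delta=\frac s2-\frac{1-\sigma}m$ with $s,\sigma\in S$ and $\sigma<1$. Then $s\ge\frac17$, so $\frac1m\ge\frac1{14}-\delta$ and $m\le14$. In every case the least common multiple $M$ of the orders is therefore at most $30$. Since $420M\delta\in\ZZ$, we get $\delta\ge\frac1{12600}$. By \eqref{eq:delta}, $-K_X\cdot D\ge(N-1)\delta>10$.

Lemma \ref{lem:degree} now gives a component $C$ of $\Delta$ with $C\cdot D>4$. If $e_C>1$, then $C$ meets $D$ only at points with $m_P>1$, and each contributes at most $1$ to $C\cdot D$. There are at most four such points, so $e_C=1$. Then $C\le G_n$ for some $n$, and \eqref{eq:kappa} gives $\delta>-\frac12+\frac47$. This is a contradiction.
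\end{proof}

Choose distinct points $P_1,P_2\in D$ such that $m_P=1$ at all other points. Put $m_i=m_{P_i}$, numbered so that $m_1\le m_2$, and put $p_i=P_i/m_i$. Write
$$
G_n|_D=i_np_1+j_np_2+Z_n,
$$
where $Z_n$ is a sum of $w_n$ points of $D\setminus\{P_1,P_2\}$. The coefficient of $\Diff(\Delta)$ at $P_i$ is $1-(1-\sigma_i)/m_i$, with $\sigma_i$ as in Proposition \ref{prop:num}. So that proposition applies, by Lemma \ref{lem:rational} and \eqref{eq:kappa}.

\subsubsection{The toric structure}

The orbifold class group $A$ of $D$ is generated by $p_1$ and $p_2$, with the single relation $m_1p_1=m_2p_2$.

\begin{lemma}\label{lem:onto}
We have $H=A$. There are distinct curves $C_1,C_2$ such that $U=C_1/e_{C_1}$ lifts $p_1$ and $V=C_2/e_{C_2}$ lifts $p_2$. Moreover, $\Theta+U+V=C_1+C_2$.
\end{lemma}

\begin{proof}
The group $H$ contains $p_1+p_2$, the restriction of $-(K_X+D+\Theta)$. The quotient $A/\ZZ(p_1+p_2)$ is cyclic of order $m_1+m_2$, generated by $p_1$. So the index $h=[A:H]$ divides $m_1+m_2$, and $H$ is generated by $p_1+p_2$ and $hp_1$. In particular, the degree of any element of $H$ is a multiple of $h/(m_1m_2)$. The number $420\delta=\sum\frac{420}ng_n-420\deg(p_1+p_2)$ is such a degree. By \eqref{eq:delta} and Proposition \ref{prop:num}(1),
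\begin{equation}\label{eq:big}
d\ge303\cdot420\delta\ge\frac{303\,h}{m_1m_2}>h\deg(p_1+p_2).
\end{equation}

Let $U,V,W$ be lifts of $hp_1$, $hp_2$, $p_1+p_2$. By \eqref{eq:big} and the uniqueness of lifts,
$$
U+V=hW.
$$
Every component of $U$ meets $D$ exactly in $P_1$, and every component of $V$ meets $D$ exactly in $P_2$. So $U$ and $V$ have no common component, and $U/h$ is an orbifold divisor. It restricts to $p_1$. Hence $h=1$.

Neither $p_1$ nor $p_2$ is a sum of two nonzero effective orbifold divisors, so $U$ and $V$ have the stated form. Finally, let $e_C>1$. By \eqref{eq:orb}, $C/e_C$ lifts $p_1$, $p_2$ or $p_1+p_2$. By \eqref{eq:big} and uniqueness, it equals $U$, $V$ or $U+V$. Thus $\Theta$ is supported on $C_1\cup C_2$.
\end{proof}

By Proposition \ref{prop:lift}(2), there is a rational function $\varphi$ on $X$ with $\ddiv\varphi=m_1U-m_2V$. It restricts to a coordinate on $D$ with divisor $P_1-P_2$. Call a nonzero rational function a \emph{monomial} if its divisor is supported on $T=C_1+C_2+D$.

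\begin{lemma}\label{lem:toric}
For $L\in\ZZ U+\ZZ V+\ZZ D$, the space $H^0(L)$ is spanned by monomials. The surface $X$ is toric, with toric boundary $T$.
\end{lemma}

\begin{proof}
The space is zero if $L\cdot D<0$, so we may assume by induction that the claim holds for $L-D$. By Proposition \ref{prop:lift}(2), $U$ and $V$ generate the orbifold class group of $X$. After multiplying by a monomial, we may therefore assume that $L=\alpha U+\beta V$. The powers $\varphi^l$ with $-\alpha/m_1\le l\le\beta/m_2$ lie in $H^0(L)$ and restrict to a basis of $H^0(L|_D)$. By \eqref{eq:exact}, they span $H^0(L)$ together with $H^0(L-D)$. This proves the first assertion.

The monomials modulo constants form a lattice $\Lambda$. It has rank at most $2$, since it embeds in the group of numerically trivial divisors supported on $T$. Choose representatives multiplicatively. The surface $X\setminus T$ is affine, and $\Bbbk[\Lambda]\to\OO(X\setminus T)$ is surjective by the first assertion. By dimension, $\Lambda$ has rank $2$ and this map is an isomorphism. So $X\setminus T$ is a torus. Its action preserves each $H^0(lD)$, and hence extends to $X=\Proj\bigoplus_{l\ge0}H^0(lD)$.
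\end{proof}

\subsubsection{The bound and the equality case}

For $P\in D\setminus\{P_1,P_2\}$, the divisor $C_P=\ddiv(\varphi-\varphi(P))+m_2V$ is a lift of $P$. Call an orbifold divisor \emph{vertical} if it is a sum of copies of $U$, $V$ and the $C_P$. Every effective orbifold divisor on $D$ has a vertical lift. By the uniqueness of lifts,
\begin{equation}\label{eq:vertical}
g_n<d\quad\Longrightarrow\quad G_n\text{ is vertical}.
\end{equation}

\begin{lemma}\label{lem:cone}
Some $G_n$ is not vertical.
\end{lemma}

\begin{proof}
The fan of $X$ has three rays. The ray opposite to that of $D$ lies in the interior of the cone spanned by the other two. It defines a toric divisor $E$ over the point $C_1\cap C_2$, with
$$
a(E;X,C_1+C_2)=0,\qquad\ord_E\varphi=-\ord_D\varphi=0.
$$
Hence $\lambda:=m_1\ord_EU=m_2\ord_EV$ is positive, and $\ord_EC_P\ge\lambda$. So $\ord_EG\ge\lambda\,G\cdot D$ for every vertical $G$. By Lemma \ref{lem:onto},
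\begin{equation}\label{eq:Delta}
\Delta=C_1+C_2-U-V+\sum_n\frac{G_n}n.
\end{equation}
If all $G_n$ were vertical, we would get
$$
a(E;X,\Delta)\le\lambda\Bigl(\frac1{m_1}+\frac1{m_2}-\sum_n\frac{g_n}n\Bigr)=-\lambda\delta<0.
$$
But $(X,\Delta)$ is lc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:act}]
Let $G_n$ be non-vertical. By \eqref{eq:vertical}, Proposition \ref{prop:num}(2) and \eqref{eq:delta},
$$
d\le g_n\le N\delta\le d.
$$
So $\epsilon=\delta/d=1/N$, which proves the bound.

It remains to identify the pair. Proposition \ref{prop:num}(3) gives $n=7$, $d=g_7=3/m_1$, and
$$
G_7|_D=(3-m_1)p_1+P\quad\text{for a point }P\ne P_1,P_2.
$$
By the uniqueness of lifts, it also gives $G_3=G_4=U$ and $G_5=j_5V$. So \eqref{eq:Delta} becomes
$$
\Delta=C_1+C_2-\frac5{12}U-\Bigl(1-\frac{j_5}5\Bigr)V+\frac17G_7.
$$
As $m_1$ and $m_2$ are coprime, $A\cong\ZZ$. Let $L\in\ZZ U+\ZZ V$ represent the ample generator of the orbifold class group of $X$. The classes of $U,V,D$ are $m_2L$, $m_1L$, $3m_2L$. By Lemma \ref{lem:toric}, the ring $\bigoplus_{l\ge0}H^0(lL)$ is generated by the three sections $x,y,z$ defining $U,V,D$. By dimension it is a polynomial ring. Hence $X\cong\PP(m_2,m_1,3m_2)$.

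\smallskip
\textbf{Case 1: $m_1=3$.} Then $X\cong\PP^2$ with coordinates $x^3,y^{m_2},z$, and $C_1,C_2,D$ are the coordinate lines. Comparing degrees, we get $U=C_1/3$ and $V=C_2/m_2$. For both values of $(m_2,j_5)$,
$$
\Delta=\frac{31}{36}C_1+\frac{503}{505}C_2+\frac17G_7.
$$
Since $G_7|_D=P$, the divisor $G_7$ contains neither $C_1$ nor $C_2$. So it has integral coefficients, and it is a line avoiding $P_1$ and $P_2$. It also avoids $C_1\cap C_2$, because it is not vertical. This is Example \ref{ex:plane}.

\smallskip
\textbf{Case 2: $m_1=2$.} Then $X\cong\PP(1,2,3)$ with coordinates $x$, $y'=y^{101}$, $z$. Comparing degrees, we get $U=C_1$ and $V=C_2/101$. So
$$
\Delta=\frac7{12}C_1+\frac{502}{505}C_2+\frac17G_7.
$$
Since $G_7|_D=p_1+P$, the divisor $G_7$ does not contain $C_2$. So it has integral coefficients, and it is given by an equation $c_0z+c_1x^3+c_2xy'=0$ with $c_1c_2\ne0$. It is not vertical, so $c_0\ne0$. After rescaling the coordinates, this is Example \ref{ex:weighted}.

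\smallskip
Conversely, both examples attain the bound; see Section \ref{sec:examples}.
\end{proof}

\subsection{\texorpdfstring{$\RR$}{R}-complementary thresholds}\label{sec:rct}

One run of the MMP reduces the last theorem to the previous ones.

\begin{proof}[Proof of Theorem \ref{thm:rct}]
The threshold is at most $1$. Suppose that $1-1/N<t<1$ and that $(X,B+tF)$ has an $\RR$-complement $B^+$. It suffices to show that $(X,B+F)$ has one.

Let $f:(Y,B_Y^+)\to(X,B^+)$ be a $\QQ$-factorial dlt modification, and put $T=\lfloor B_Y^+\rfloor$. Let $B_Y$ be the sum of $T$ and the part of the strict transform of $B$ outside $T$. Let $F_Y$ be the part of the strict transform of $F$ outside $T$. Then $B_Y\in\Gamma_1$ and $B_Y+tF_Y\le B_Y^+$. Since $B+tF$ is a boundary, $F$ is reduced and has no component in common with $B$. Hence $f_*(B_Y+F_Y)\ge B+F$, and an $\RR$-complement of $(Y,B_Y+F_Y)$ pushes forward to one of $(X,B+F)$.

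So we may assume that $(X,B^+)$ is $\QQ$-factorial and dlt, and that $\lfloor B^+\rfloor\le B$; we now allow $F=0$. The effective divisor $R=B^+-B-tF$ is supported on the fractional part of $B^+$. For small $\eta>0$, the divisor $\Omega=B^++\eta(R-(1-t)F)$ is therefore a dlt boundary, and
$$
K_X+\Omega\sim_\RR-\eta(K_X+B+F).
$$
Run a $(K_X+\Omega)$-MMP $\psi:X\to X'$, and denote push-forwards by primes. Then $X'$ is klt and
\begin{equation}\label{eq:mmp}
K_X+B+F\le\psi^*(K_{X'}+B'+F').
\end{equation}
Since $K_X+B^+\sim_\RR0$, the pair $(X',\psi_*B^+)$ is lc. Hence so is $(X',B'+tF')$. By Corollary \ref{cor:lct}, so is $(X',B'+F')$.

Suppose that the MMP ends with a Mori fibre space $X'\to Z$. Over $Z$, the divisor $K_{X'}+B'+F'$ is ample and $-(K_{X'}+B'+tF')\equiv R'$ is nef. So $F'$ is ample over $Z$, and $K_{X'}+B'+bF'\equiv_Z0$ for some $b\in[t,1)$. If $Z$ is a point, this contradicts Theorem \ref{thm:act}. If $Z$ is a curve, it contradicts Lemma \ref{lem:curve}, applied to a general fibre $E$.

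Thus $X'$ is a minimal model, and $-(K_{X'}+B'+F')$ is semi-ample. A general member of its $\QQ$-linear system gives an $\RR$-complement of $(X',B'+F')$. By \eqref{eq:mmp}, its crepant pullback is an $\RR$-complement of $(X,B+F)$.
\end{proof}

\section{Optimality of the bounds}\label{sec:examples}

We close by checking the three examples of \cite[\S5]{HS}. The fixed coefficients in them lie in $\Gamma_1$, because $\frac17,\frac7{12}\in S$ and
$$
\frac{31}{36}=1-\frac{1-7/12}3,\qquad\frac{503}{505}=1-\frac{1-3/5}{101},\qquad\frac{502}{505}=1-\frac{1-2/5}{101}.
$$

\begin{example}[The local bound]
Let $L_1,L_2,F$ be distinct concurrent lines in $\PP^2$. Blowing up their common point gives $\lct(\PP^2,\frac17L_1+\frac{31}{36}L_2;F)=2-\frac17-\frac{31}{36}=\frac{251}{252}$. So Corollary \ref{cor:lct} is sharp.
\end{example}

\begin{example}[The global bound, I]\label{ex:plane}
Let $F,C_1,C_2,G$ be four lines in $\PP^2$, no three concurrent. Put
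$$
b=\frac{127259}{127260},\qquad\Delta=\frac{31}{36}C_1+\frac{503}{505}C_2+\frac17G.
$$
The four coefficients add up to $3$, so $(\PP^2,bF+\Delta)$ is a klt $0$-pair. In particular $\Rct(\PP^2,\Delta;F)=b$, and Theorem \ref{thm:rct} is sharp.
\end{example}

\begin{example}[The global bound, II]\label{ex:weighted}
On $X=\PP(1,2,3)$ with coordinates $x,y,z$, let $C_1,C_2,F,G$ be the curves defined by $x$, $y$, $z$ and $z+x^3+xy$. Put
$$
b=\frac{127259}{127260},\qquad\Delta=\frac7{12}C_1+\frac{502}{505}C_2+\frac17G.
$$
Then $K_X+bF+\Delta\equiv0$, since $3b+\frac7{12}+2\cdot\frac{502}{505}+\frac37=6$. In the three orbifold charts the four curves have normal crossings, except at the origin of the chart $y=1$. There $C_1,F,G$ are smooth and pairwise transverse, with total coefficient less than $2$. So $(X,bF+\Delta)$ is a klt $0$-pair.
\end{example}

\end{document}
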